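# Lattice Protein Folding with Exact Autoregressive Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

Predicting the lowest-energy fold of a lattice protein is a basic test for optimization methods in computational biology. Variational annealing with masked recurrent networks has reached the best known energies of two-dimensional Hydrophobic-Polar (HP) chains with up to 60 beads, but without a guarantee of optimality, and its sampler can run into dead ends. We show that the exact minimizer of the variational free energy can be computed autoregressively, for every sequence and temperature, in time $2^{O(\sqrt{N\log N})}$ for a chain with $N$ bonds. This gives a provably optimal fold and the full density of states. It lowers the exponent of the best known exact algorithm, due to Fu and Wang, from $N^{1/2}\log N$ to $N^{1/2}(\log N)^{1/2}$, and it applies to any alphabet. We also give a polynomial-time mask, valid in every dimension, under which a network never meets a dead end, can reach every fold, and is trained on a true upper bound on the free energy. All results are proved, and no experiments are reported.

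## 1 Introduction & Previous Work

The function of a protein depends on the shape into which its chain folds. Lattice models isolate the combinatorial part of this process. In the HP model [2], each amino acid is a hydrophobic or polar bead, a fold is a self-avoiding walk, and contacts between hydrophobic beads lower the energy. Finding an optimal fold is NP-hard already on the square lattice [3].

Machine learning approaches include tree search guided by a network [4] and deep Q-learning [5]. Khandoker, Inack and Hibat-Allah [1] combined a dilated recurrent network with variational annealing, masked the moves onto occupied sites, and trained on a surrogate loss. They reached the best known energies of eight benchmark chains with up to 60 beads. Monte Carlo heuristics handle longer chains [6]. None of these methods certifies that its output is optimal.

Among methods with guarantees, Newman's algorithm [7] obtains a third of the optimal number of contacts. Fu and Wang [8] used geometric separators to find an optimal fold in time $2^{O(N^{1/2}\log N)}$, and Fu, Oprisan and Xu [9] improved the constant in the exponent. To our knowledge this order has not been improved since. The logarithm arises because each of the $\sqrt N$ beads on a separator must be identified by its index in the chain. Zbarsky [10] counts self-avoiding walks in time $2^{O(\sqrt{N\log N})}$, but his walks carry no sequence, so no indices are needed.

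This paper makes two contributions.

* **Exact folding (Theorem 1).** We compute optimal folds and the exact Boltzmann conditionals of any sequence in time $2^{O(\sqrt{N\log N})}$. We separate blocks of $\log N$ consecutive beads instead of single beads, and certify self-avoidance by local links between blocks.
* **Exact masking (Theorem 2).** We grow the chain from one end and then from the other. With a suitable rule for switching, one can decide in polynomial time exactly which actions lead to a valid fold.

The first proof builds on breadth-first layering of planar graphs [11, 12], canonical layers for counting [13], separators among connected objects [14], and dynamic programming for pushdown machines [15]. The second cuts a walk at a highest point, an idea that goes back to Hammersley and Welsh [16].

The Methods section defines the model and proves both theorems. The Results section derives their consequences for annealing and compares them with earlier masks and algorithms.

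## 2 Methods

### 2.1 The HP Model

A *fold* is a sequence $\omega=(\omega_0,\dots,\omega_N)$ of distinct sites of $\mathbb Z^2$ in which $\omega_0=0$ and consecutive sites are adjacent. Consecutive beads share a *bond*. Other beads on adjacent sites form a *contact*. The energy is

$$E(\omega)=\sum_{\text{contacts }\{i,j\}}\epsilon_{ij}.$$

In the HP model, $\epsilon_{ij}=-1$ if both beads are H, and $\epsilon_{ij}=0$ otherwise. We allow any integers with $|\epsilon_{ij}|\le N^{O(1)}$. After rescaling, this includes the 20-letter Miyazawa–Jernigan energies.

For a prefix $\pi=(\omega_0,\dots,\omega_i)$, let

$$Z_\pi(z)=\sum_{\omega\text{ extending }\pi}z^{E(\omega)}.$$

Write $Z$ for the sum over all folds. Its coefficients are the density of states.

### 2.2 Variational Annealing

Variational annealing [17, 18] minimizes $F_P(T)=\langle E+T\log P\rangle_P$ over a family of distributions $P$ while the temperature $T$ decreases. Put $z=e^{-1/T}$, and let $P_T(\omega)=z^{E(\omega)}/Z(z)$ be the Boltzmann distribution. If $P$ is supported on folds, then

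$$F_P(T)=F^*(T)+T\,\mathrm{KL}(P\,\|\,P_T),\qquad F^*(T)=-T\log Z(z).\tag{1}$$

The unique minimizer is therefore $P_T$. Its autoregressive conditionals are

$$P_T(\omega_{i+1}=v\mid\pi)=Z_{\pi v}(z)/Z_\pi(z).\tag{2}$$

### 2.3 Probabilistic Model

Our model evaluates (2) exactly.

**Theorem 1.** *For every prefix $\pi$, the Laurent polynomial $Z_\pi(z)$ can be computed deterministically in time $2^{O(\sqrt{N\log N})}$.*

A block of $\lambda$ beads is described by $O(\lambda+\log N)$ bits. A planar arrangement of $N/\lambda$ blocks can be traversed while remembering $O(\sqrt{N/\lambda})$ of them, with the help of a stack. The product is smallest when $\lambda\approx\log N$. To turn this into a proof, we must verify self-avoidance locally and count each fold exactly once. We assume that $N$ exceeds a suitable constant.

#### Diagrams

Add a *wall*, a fixed path of inert beads on the sites $(-N-2,y)$ with $|y|\le N$. Each bead has four *ports*: left, right, up and down. A *diagram* is a fold extending $\pi$, together with the following straight *links* between facing ports:

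* all bonds of the chain and of the wall;
* all horizontal segments between beads that are consecutive in a row, whatever their distance;
* an arbitrary subset of the vertical contacts.

A horizontal bond counts as one link. Give weight $z^{\epsilon_{ij}}$ to a horizontal contact, weight $z^{\epsilon_{ij}}-1$ to a chosen vertical contact, and weight 1 to every other link. The weight of a diagram is the product of these weights. Summing over the subsets of vertical contacts gives $z^{E(\omega)}$, so

$$Z_\pi(z)=\text{total weight of all diagrams}.\tag{3}$$

A horizontal link has no bead in its interior, and a vertical link meets integer rows only at its ends. Hence links do not cross. Row 0 joins the chain to the wall, so every diagram is a connected plane graph.

#### Tiles

Let $\lambda=\lceil\log_2N\rceil$. Cut the chain and the wall into *blocks* of $\lambda$ consecutive beads, where the last block of each may be shorter. There are $k=\Theta(N/\log N)$ blocks. The first wall block is the *root*.

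Bonds inside a block are *internal*. All other links are *external*, even if both ends lie in one block. The *level* of a block is its distance from the root in the graph of blocks and external links.

A *tile* is a possible description of one block. It consists of the following data.

1. The name of the block and a level in $\{0,\dots,k-1\}$. The level is 0 exactly for the root.
2. The sites of its beads. They form a self-avoiding path that agrees with the wall and with $\pi$, and chain beads lie in $[-N,N]^2$.
3. A set of *active* ports, which are to carry external links. Ports used by internal bonds are inactive. The left port of each chain bead is either active or used by an internal bond.
4. For each of the at most two bonds leaving the block, its own active port at the appropriate end bead.
5. A *sign* in $\{-1,0,1\}$ for each active port. Every tile other than the root has a port of sign $-1$. The first such port, ordered by bead index and then by direction, is its *entry port*.

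A tile takes $O(\lambda+\log N)=O(\log N)$ bits. Two active ports are *compatible* if all of the following hold.

* They are a right port at $(x,y)$ and a left port at $(x',y)$ with $x<x'$, or an up port at $(x,y)$ and a down port at $(x,y+1)$.
* If either is assigned to a bond, they are the two ends of that bond and lie at distance 1.
* The sign of each is the level of the other tile minus the level of its own.

An *assembly* is a family of $k$ tiles, exactly one of them a root, together with a perfect matching of their active ports into compatible pairs. This definition does not forbid repeated blocks or overlapping beads. The next lemma shows that neither can occur.

**Lemma 1.** *Reading off the tiles and external links is a bijection from diagrams to assemblies.*

*Proof.* A diagram gives an assembly, from which it can be recovered. Conversely, take any assembly.

The bond ports match the copies of each block bijectively with the copies of the next block. Since the root occurs once, every wall block occurs once. All chain blocks occur equally often, and there are $k$ tiles, so each occurs once. The chain beads thus form a walk that begins with $\pi$.

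Now fix a row. Each chain bead in it is joined through its left port to exactly one bead with a smaller abscissa. Following these joins must end at the unique wall bead of the row. No right port is used twice, so the beads of the row form a single sequence with strictly increasing abscissas. Hence the walk is self-avoiding, and the horizontal links are exactly those required in a diagram. Vertical links have length 1, so those that are not bonds form a subset of the vertical contacts.

Finally, levels change by at most 1 along a link, and each tile other than the root has a neighbor one level lower. The recorded levels are therefore the distances from the root, and they determine the signs. ∎

#### A canonical tour

Fix a diagram, and let $q=\lceil\sqrt k\rceil$. For $0\le r<q$, let $n_r$ count the tiles whose level is congruent to $r$ modulo $q$. Let $r^*$ be the smallest residue that minimizes $n_r$, so that $n_{r^*}\le q$.

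A tile is *special* if it is the root or its level is congruent to $r^*$. The special levels divide the tiles into *slabs*. Each slab runs from one special level up to, but not including, the next.

The links at entry ports form a spanning tree $\mathcal T$ on the tiles. Removing the entry links of special tiles leaves one subtree $\mathcal T_s$ for each special tile $s$, and each subtree has height less than $q$. Every external link is of exactly one of three kinds:

* a *cut link*, which joins a special tile to a tile one level lower;
* a *tree link*, which lies in some $\mathcal T_s$;
* a *chord*, which is any other link.

Both ends of a chord lie in the same slab.

Together with the internal bonds, $\mathcal T$ is a tree drawn in the plane. Walk clockwise around it from the first port of the root, and call this walk the *contour*. The clockwise order of ports around a tile depends only on that tile's shape.

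List the special tiles as $s_0,\dots,s_p$, first by level and then by first appearance on the contour. The *tour* walks clockwise around $\mathcal T_{s_0},\dots,\mathcal T_{s_p}$ in turn. For $i\ge1$, it starts $\mathcal T_{s_i}$ just after the entry port of $s_i$.

**Lemma 2.** *No two chords interleave along the tour. The tour meets the parent ends of the entry links of $s_1,\dots,s_p$ in this order, and it meets that of $s_j$ before starting $\mathcal T_{s_j}$.*

*Proof.* On the sphere, the complement of a thin neighborhood of a tree is a disk. The links outside the tree are disjoint arcs in this disk, so their ends do not interleave along the contour.

Subtrees rooted at the same level occupy disjoint intervals of the contour. The tour therefore treats the slabs one after another, and visits the ports of each slab in contour order. Since each chord stays within a slab, the first claim follows. The parent of a special tile lies in the preceding slab, which gives the second claim. ∎

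#### Generating each diagram once

The following nondeterministic procedure builds an assembly along its tour. It rejects whenever a check fails, and as soon as it has created more than $k$ tiles.

> **Algorithm 1.**
>
> 1. Guess $(n_0,\dots,n_{q-1})$ with sum $k$, and compute $r^*$. Guess a root tile $s_0$ and a list of $p\le q$ tiles $s_1,\dots,s_p$ with positive levels congruent to $r^*$. All their ports start unticked.
> 2. For $i=0,\dots,p$, make a depth-first traversal from $s_i$. In each tile, visit the active ports clockwise, starting after the entry port (in the root, at the first port). Skip the entry port, and in a special tile skip all ports of sign $-1$. At a visited port of a tile of level $\ell$, proceed as follows.
>    * **Cut link.** If the sign is $+1$ and $\ell+1\equiv r^*\pmod q$, choose a compatible unticked port of some $s_j$ and tick it. If it is the entry port of $s_j$, check that $j>i$ and that the entry ports of $s_1,\dots,s_{j-1}$ are ticked.
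>    * Otherwise, choose one of three actions.
>      * **Tree link.** Create a tile whose entry port is compatible with the current port, traverse it, and return.
>      * **Open a chord.** Push the current tile and port onto the stack.
>      * **Close a chord.** Pop a tile and port, and check compatibility with the current port.
> 3. Accept if the stack is empty, all ports of sign $-1$ in special tiles are ticked, and the residue counts of all tiles equal the guessed $n_r$.

**Lemma 3.** *Accepting runs correspond bijectively to diagrams.*

*Proof.* An accepting run creates $k$ tiles, exactly one of them a root, and matches each active port once. By Lemma 1 it produces a diagram.

Every diagram is produced by some run. Guess its true counts and the list $s_0,\dots,s_p$, and follow its tour. By Lemma 2, the order checks succeed, and each chord is on top of the stack when its second end is reached.

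It remains to show that the diagram determines the run. Step 3 forces the counts, and hence $r^*$. Tiles created in Step 2 are never special, so the guessed list consists of exactly the special tiles.

A link that is not a cut link is created by the tree action exactly when it ends at an entry port. Otherwise it is opened at the end visited first and closed at the other. So all choices in the traversal from $s_i$ are determined by the diagram and by $s_0,\dots,s_i$, apart from the list positions of later special tiles.

These positions are forced as well. For $i\ge1$, the tile $s_i$ is the $i$-th whose entry port is ticked, and this happens during the traversals from $s_0,\dots,s_{i-1}$. Induction on $i$ determines the whole list. ∎

#### Summing over runs

*Proof of Theorem 1.* Apart from its stack, Algorithm 1 stores:

* $O(q)$ counters;
* at most $q+1$ special tiles, with their ticks;
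* the path of at most $q$ tiles from $s_i$ to the current tile, with one current port in each.

Call this information, together with a step counter, the *state*. A run has $O(N)$ steps, and a state takes $O(q\log N)=O(\sqrt{N\log N})$ bits. There are thus $S=2^{O(\sqrt{N\log N})}$ states. A stack symbol takes $O(\log N)$ bits.

Give each transition the weight of the link it completes, or weight 1 if it completes none. Let $B(a,b)$ be the total weight of the transition sequences from state $a$ to state $b$ that begin and end with an empty stack. The first transition of a nonempty such sequence either leaves the stack alone, or pushes a symbol that is removed by a unique later transition. Hence

$$B(a,b)=\mathbf 1_{a=b}+\sum_{\substack{a\to a'\\ \text{no stack action}}}w_{a\to a'}\,B(a',b)+\sum_{\sigma}\ \sum_{\substack{a\to a'\text{ pushes }\sigma\\ c\to c'\text{ pops }\sigma}}w_{a\to a'}\,B(a',c)\,w_{c\to c'}\,B(c',b).$$

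Evaluate this recurrence in order of increasing difference between the step counters of $a$ and $b$. It takes $S^{O(1)}$ operations on Laurent polynomials whose degrees and coefficient lengths are polynomial in $N$. By Lemma 3 and (3), the sum of $B(a,b)$ over initial states $a$ and accepting states $b$ equals $Z_\pi(z)$. ∎

### 2.4 Masking and Upper Bound Optimization

For training a network, the mask should take polynomial time. The mask of [1] removes only moves onto occupied sites, so the chain can still become trapped before it is complete. We remove this failure by changing the order in which beads are placed. In this subsection the lattice is $\mathbb Z^d$, for any fixed $d\ge2$.

Call the direction $e=\omega_1$ *up*, and let $h(x)=\langle x,e\rangle$ be the height. Bead $i\ge1$ is a *record* if it is strictly higher than all earlier beads. A record is *fresh* if the preceding bead is not a record. In particular, bead 1 is fresh.

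Each record is reached by an upward step. It follows that a fresh bead $m$ is the last fresh bead exactly when

$$\text{the chain goes straight up from }\omega_m\text{, for zero or more steps, to a bead of maximal height.}\tag{4}$$

Let $m$ be the last fresh bead of a fold. The *code* of the fold first places $\omega_1,\dots,\omega_m$ by unit moves. If $m<N$, it then *jumps* to place $\omega_N$, and places $\omega_{N-1},\dots,\omega_{m+1}$ by unit moves. Codes and folds are in bijection, and each of the $N$ actions puts one bead on its final site. An action is *legal* if the resulting sequence of actions is a prefix of some code.

**Theorem 2.** *After any prefix of a code, the set of legal actions can be computed in $O(N^d)$ operations.*

*Proof.* Actions onto occupied sites are illegal. We test each remaining action through the state it creates.

*Before the jump.* A self-avoiding walk $\omega_0,\dots,\omega_i$ is legal exactly when it extends to a fold with a fresh bead of index at least $i$. Let $H$ be its maximal height. There are three cases.

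* If bead $i$ is fresh, the walk is legal, since it can continue straight up.
* If bead $i$ is a record but not fresh, the walk is legal exactly when $N-i\ge2$. Bead $i+1$ cannot be fresh, while a sideways step followed by upward steps makes bead $i+2$ fresh.
* If bead $i$ is not a record, the walk is legal exactly when a path through empty sites reaches height $H+1$ within $N-i$ steps. The first arrival there is fresh, and the walk can then continue straight up.

*After the jump.* Suppose that $A=(\omega_0,\dots,\omega_m)$ and $A'=(\omega_j,\dots,\omega_N)$ have been placed, with bead $m$ fresh. They must be joined in $r=j-m$ steps so that (4) holds.

Let $H$ be the maximal height in $A\cup A'$. Let $C$ be the vertical segment from $\omega_m$ up to the site $c$ of height $H$. Let $\Delta$ be the length of a shortest path from $c$ to $\omega_j$ whose interior avoids $A\cup A'\cup C$, with $\Delta=\infty$ if there is none. We claim that the state is legal exactly when one of the following holds:

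1. joining the two parts by $r$ upward steps gives a fold satisfying (4);
2. $C$ misses $A'$, and $r-(H-h(\omega_m))-\Delta$ is a nonnegative even integer.

For necessity, take a completion, and let $t$ be the top bead of the ascent in (4). If $t\ge j$, then condition 1 holds. If $t<j$, the joining path begins with $C$ and continues by a path admissible for $\Delta$. This gives condition 2, with the parity following from bipartiteness.

Condition 1 is clearly sufficient. Under condition 2, take a shortest path from $c$ to $\omega_j$.

* If it never rises above $H$, its first step is horizontal, because $c-e\in A\cup C$.
* Otherwise, let $w$ be its last site of height $H+1$. The next site is $w-e$, so $w\ne c+e$. Replace the part up to $w$ by the step to $c+e$ followed by a shortest horizontal route to $w$. This uses empty sites and is no longer.

In both cases, the joining path rises straight from $\omega_m$ to the maximal height of all beads, and then takes a horizontal step. Replace that step by $u$ steps up, one across, and $u$ down. The new sites are empty, the length grows by $2u$, and (4) holds. A suitable $u\ge0$ makes the length exactly $r$, which proves the claim.

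*The jump.* A jump is possible only from a fresh bead $m<N$, and is the case $j=N$ above. On the vertical ray above $\omega_m$, only $\omega_m+re$ is legal. Any other empty site is legal exactly when its distance from $\omega_m$ through empty sites is at most $r$ and has the parity of $r$. For sites no higher than $\omega_m$, this distance is $\Delta$. For higher sites it is the $\ell_1$ distance, which equals $H-h(\omega_m)+\Delta$.

So one breadth-first search finds all legal jumps, and one more suffices for each of the $2d$ unit moves. Each search has depth at most $N$ and visits $O(N^d)$ sites. ∎

Now let any autoregressive network output finite logits for the unit moves and jump targets, and apply the softmax to the legal actions only. The resulting distribution $P_\theta$ has exactly the set of folds as its support. Each fold has one code, so $P_\theta(\omega)$ is the product of the $N$ masked conditionals. By (1), $F_{P_\theta}(T)$ is an upper bound on $F^*(T)$ with gap $T\,\mathrm{KL}(P_\theta\|P_T)$. Its gradient is

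$$\nabla F_{P_\theta}=\big\langle(E+T\log P_\theta)\,\nabla\log P_\theta\big\rangle_{P_\theta},\tag{5}$$

which samples estimate without bias.

## 3 Results

### 3.1 Exact Annealing

**Corollary.** *For every sequence on the square lattice, time $2^{O(\sqrt{N\log N})}$ suffices to compute an optimal fold, the number of optimal folds, and the density of states. The same expected time suffices to draw an exact Boltzmann sample for any rational $z>0$ of polynomial bit length, or a uniformly random optimal fold.*

*Proof.* The lowest term of $Z$ gives the optimal energy $E^*$ and its multiplicity. To find an optimal fold, repeatedly choose a move for which $Z_{\pi v}$ has a nonzero coefficient at $z^{E^*}$. Choosing moves in proportion to these coefficients gives a uniform optimal fold. Choosing them by (2) gives a Boltzmann sample. Each procedure calls Theorem 1 at most $4N+1$ times. ∎

This sampler has zero variational gap at every temperature, and at $T=0$ it returns an optimal fold with probability one.

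### 3.2 Masking Ablation

We compare Theorem 2 with two alternatives.

**Local masking with the surrogate loss.** The scheme of [1] samples from the masked network, but differentiates the unmasked probability $P^u$. Huang and Ontañón [19] call this kind of update naive masking. Here the update is the batch average of $(R-\bar R)\nabla\log P^u$, where $R=E+T\log P^u$, the mean of $R$ is $\bar R$, and invalid sequences have $E=0$.

**Proposition 1.** *Fix an HP sequence with $N\ge2$, a temperature $T>0$, and $\delta>0$. If the conditionals are unrestricted, there is a strictly positive $P^u$ for which this update vanishes on every batch, although the sampler returns a fold of energy 0 with probability at least $1-\delta$.*

*Proof.* Let $x^\dagger$ be the move sequence that takes $N-1$ steps to the right and then one to the left. The masked sampler never outputs it. Put $P^u(x)=\eta e^{-E(x)/T}$ for every other move sequence, with $\eta>0$ so small that the remaining mass $P^u(x^\dagger)$ is positive and at least $1-\delta$.

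Then $R=T\log\eta$ on every possible sample, so the update is zero. Masking only raises the probabilities of allowed moves. The first $N-1$ steps are therefore straight with probability at least $1-\delta$, and such a fold has no contacts. ∎

The objective in (5) has no such stationary points. Unrestricted logits smoothly parametrize all positive distributions on folds, and $F_P$ is strictly convex in $P$. Its gradient therefore vanishes only at $P_T$.

**Never entering a closed region.** Dead ends can also be avoided by allowing only moves after which the walk can continue forever [20, 21]. This excludes folds with a buried final bead, which can cost a constant fraction of the optimum.

**Proposition 2.** *For every even $n\ge2$, there is an HP sequence that has a fold with $2n-1$ H–H contacts, while each of its folds that extends forward to an infinite self-avoiding walk has at most $8n/5$.*

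The proof is in Appendix A.

### 3.3 Benchmarks

Table 1 compares worst-case guarantees on the square lattice.

| Method | Guarantee | Time |
|---|---|---|
| Variational annealing [1] | None; best known energies observed up to 60 beads | Set by the training schedule |
| Newman [7] | One third of the optimum, up to an additive constant | $O(N)$ |
| Fu–Wang [8], Fu–Oprisan–Xu [9] | Optimal HP fold | $2^{O(N^{1/2}\log N)}$ |
| Zbarsky [10] | Number of walks, without a sequence | $2^{O(N^{1/2}(\log N)^{1/2})}$ |
| **Theorem 1** | **Optimal fold, density of states and exact sampling, for any alphabet** | $2^{O(N^{1/2}(\log N)^{1/2})}$ |

*Table 1. Guarantees for a chain with $N$ bonds.*

## 4 Conclusion

The distribution that variational annealing approximates can be computed exactly for every two-dimensional lattice protein, and asymptotically faster than earlier exact algorithms find a single optimal fold. For network training, one jump between the ends of the chain gives a mask that excludes every dead end and no valid fold, at a cost of $O(N^3)$ operations per sample in two dimensions.

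The improvement in Theorem 1 is asymptotic. Its constants are large, it uses memory comparable to its running time, and we do not claim that it is faster than heuristics at benchmark lengths. Theorem 2 does not guarantee that a network of limited size will reach the optimum, and its practical effect remains to be measured. It is also open whether the remaining factor $\sqrt{\log N}$ can be removed, and whether a similar saving is possible in three dimensions, where our planarity argument does not apply.

## Appendix A: Proof of Proposition 2

The example adapts Newman's use of long polar segments to limit contacts [7]. Take the sequence $\mathrm P^gX\,\mathrm P^gY$, where

$$X=(\mathrm{HPPP})^{n-1}\mathrm H,\qquad Y=(\mathrm{HP})^{n-1}\mathrm H,\qquad g=36n^2.$$

By parity, every H–H contact joins $X$ to $Y$.

**A good fold.** We describe the fold up to translation, writing R, L, U, D for the four moves.

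* Start $Y$ at $(1,0)$ and repeat the moves RUUR. Its H beads lie at $(i+1,i)$ for $0\le i<n$.
* Start $X$ at $(1,1)$ and repeat UURR until $(n-1,n-1)$. Then take URRD to $(n+1,n-1)$, and repeat DDLL until $(3,1)$.
* Join $(3,1)$ to $(1,0)$ by the second polar segment, running down, two steps left, and up.
* Place the first polar segment on the horizontal ray to the left of $(1,1)$.

Each H bead of $X$ has two contacts with H beads of $Y$, except the one at $(n+1,n-1)$, which has one. The total is $2n-1$.

**Extendable folds.** Suppose that a fold extends to an infinite walk and has at least one H–H contact. The graph formed by $X$, $Y$ and their H–H contacts is connected and has fewer than $6n$ vertices. Its bounded faces therefore contain fewer than $g$ sites. Both polar segments and the infinite continuation must lie in its unbounded face.

Join the four ends of $X$ and $Y$ to a new vertex in that face, starting along their outgoing bonds. Together with this vertex, $X$ forms a simple closed curve with $Y$ on one side. All H–H contacts thus leave $X$ on the same side, and the same holds for $Y$. Every H bead has at most two such contacts, and if it has two, they are perpendicular.

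Suppose that an H bead of $Y$ at $(0,0)$ touches H beads of $X$ at $(1,0)$ and $(0,1)$, and that both of these have two H–H contacts. There are two cases.

* If neither has an H–H contact at $(1,1)$, both are bonded to $(1,1)$. This is impossible, since H beads of $X$ are at least four steps apart along the chain.
* Otherwise, $(1,1)$ is an H bead of $Y$. Then $X$ and $Y$ join the two pairs of opposite corners of a unit square by disjoint paths outside it, which contradicts planarity.

Hence each component of the H–H contact graph contains at most one bead of $X$ of degree two. It is therefore a path on at most five beads, with at most $4/5$ of a contact per bead. There are $2n$ H beads, so there are at most $8n/5$ contacts. ∎
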